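# The infrared bound for lattice trees and lattice animals without the lace expansion

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove the infrared bound for nearest-neighbor lattice trees (LTs) and lattice animals (LAs) on $\mathbb Z^d$ for all $d\ge16$. Fitzner and van der Hofstad obtained it for $d\ge16$ and $d\ge17$, respectively, by a computer-assisted lace expansion. Our proof uses no expansion, treats both models at once, and can be checked with a calculator.

There are three ingredients: (a) an exact cancellation, which bounds the Fourier transform of the two-point function by a sum of positive terms; (b) a bound on that sum, obtained by gluing two animals together; and (c) a bootstrap.

## 1 Introduction

### 1.1 Motivation

LTs and LAs are the standard lattice models of branched polymers. They are expected to behave like branching random walk above dimension $8$. The key estimate behind this picture is the infrared bound, which says that the two-point function is no more singular in Fourier space than the random walk Green's function.

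Hara and Slade [9] proved this bound for sufficiently spread-out models in $d>8$, and for the nearest-neighbor models above an unspecified dimension. Fitzner and van der Hofstad [7] made the dimension explicit. Their proof combines the non-backtracking lace expansion (NoBLE), the general analysis of [8], matrix-valued bounds on weighted and unweighted diagrams, and a computer evaluation of $140$ random walk integrals.

Our aim is a short, self-contained proof of their theorem. Its numerical input is eight values of the Bessel function $I_0$ and a few counts of short walks.

### 1.2 The model

An LA is a finite connected subgraph of the nearest-neighbor lattice $\mathbb Z^d$, possibly a single vertex. An LT is an LA without cycles. We fix one of the two models and call its objects *animals*. In both models, connected subgraphs of animals are animals, and joining two vertex-disjoint animals by a bond gives an animal.

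An animal $A$ with $|A|$ bonds has *weight* $z^{|A|}$. The weight of a family is the sum of the weights of its members. The two-point function and the susceptibility are
$$G_z(x)=\sum_{A\ni0,x}z^{|A|},\qquad \chi(z)=\sum_xG_z(x),$$
and $z_c\in(0,1]$ is the radius of convergence of $\chi$. In [7], $G_z$ is denoted by $\bar G_z$.

We write $\hat h(k)=\sum_xh(x)e^{ik\cdot x}$, $*$ for convolution, and $\delta$ for the unit mass at $0$. Let $D$ be the uniform distribution on the $2d$ unit vectors, and put $q=2d-1$. Grouping animals into translation classes $[A]$ gives
$$\hat G_z(k)=\sum_{[A]}z^{|A|}\Big|\sum_{x\in A}e^{ik\cdot x}\Big|^2.\tag{1.1}$$
Thus $\hat G_z(k)$ is non-negative and non-decreasing in $z$, and (1.1) also defines it at $z_c$.

### 1.3 Results

**Theorem 1.1 (Infrared bound).** *For nearest-neighbor LTs and LAs in dimensions $d\ge16$, all $0\le z\le z_c$ and all $k\in[-\pi,\pi]^d$,*
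$$|\hat G_z(k)|\le\frac{1+33/z_c}{\chi(z)^{-1}+z[1-\hat D(k)]}\qquad\text{and}\qquad|\hat G_z(k)|\le\frac{33/z_c^2}{1-\hat D(k)}.$$

This contains [7, Theorem 1.1] and adds the case of LAs in $d=16$. Since $[1-\hat D]^{-4}$ is integrable for $d>8$, it has the following consequence.

**Corollary 1.2 (Square condition).** *For both models and $d\ge16$, $G_{z_c}^{*4}(0)<\infty$.*

Our constants are much larger than those tabulated in [7]. We do not reprove those tables or the further asymptotic results in [7].

### 1.4 Relations to the literature

**Other simplifications.** Short convergence proofs for the lace expansion of weakly self-avoiding walk appear in [3, 14]. Duminil-Copin, Markar, Panis and Slade [6] avoid the expansion for several models, including spread-out LTs, and prove decay of order $|x|^{2-d+\varepsilon}$. These works need an unspecified small parameter. Blanc-Renaudie [2] gives an expansion-free criterion for percolation.

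**Ideas we borrow.**

- Gluing two objects and subtracting their intersections goes back to Aizenman and Newman [1], and for branched polymers to [4, 11].
- The decomposition into ribs is from [9], and the bootstrap is from [13, 9].
- Counting short paths explicitly is from [10].
- Comparing with non-backtracking walk, and counting each one-point function only once, are from [7, 8].
- Moving one part of a polymer relative to the rest recalls the pivot algorithm [12]. Local resampling was used in [5] to delocalize the endpoint of self-avoiding walk.

To our knowledge, the use of cuts in a quotient lattice to obtain an infrared bound is new.

## 2 Overview of the proof

### 2.1 Philosophy of the proof

Suppose that deleting a bond splits an animal into two parts that stay disjoint even after $e_1$ and $e_2$ are identified. If the bond points in direction $e_1$, we may turn it into direction $e_2$ and translate one part accordingly. No collision can result. Each such bond therefore contributes a factor $|\cos\frac{k_1-k_2}2|$ to $\hat G_z(k)$.

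It remains to show that these bonds are frequent, and this is a statement about positive sums. We organize the proof into three parts. Parts (a) and (b) hold for all $0<z<z_c$.

### 2.2 Part (a): Cancellation

A *frame* $(\Lambda,\mathcal E)$ is one of the following two pairs:

- the *diagonal* frame, with $\Lambda=\mathbb Z(e_1-e_2)$ and $\mathcal E=\{\pm e_1,\pm e_2\}$;
- the *vertical* frame, with $\Lambda=\mathbb Ze_1$ and $\mathcal E=\{\pm e_2\}$.

Two subgraphs are *separated* if no vertex of one is congruent modulo $\Lambda$ to a vertex of the other. Let $x,y\in A$. A *cut* of $(A,x,y)$ is a bond with direction in $\mathcal E$ whose deletion leaves two separated components, one containing $x$ and the other $y$. Let $N(A,x,y)$ be the number of cuts, and set
$$\chi_\varepsilon=\sum_x\sum_{A\ni0,x}z^{|A|}(1-\varepsilon)^{N(A,0,x)}.$$

**Proposition 2.1 (Cancellation).** *The bound $\hat G_z(k)\le\chi_\varepsilon$ holds*

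*(i) in the diagonal frame, for $0\le\varepsilon\le1-|\cos\frac{k_1-k_2}2|$;*

*(ii) in the vertical frame, for $0\le\varepsilon\le\frac{2z}3(1-|\cos\frac{k_1}2|)$.*

Bound (i) has the better constant and drives the bootstrap, but it says nothing at $k=(\pi,\dots,\pi)$. Bound (ii) is used once, at the end, to cover all $k$.

### 2.3 Part (b): Diagrammatic bounds

**One-point functions.** Let $e\ne e'$ be unit vectors. Let $r$ be the weight of the animals that contain $0$ and miss the bond $\{0,e\}$. Let $\rho_{e,e'}$ be the weight of those that also miss $\{0,e'\}$. Put
$$\rho=\max_{e\ne e'}\rho_{e,e'},\qquad\mu=zr,\qquad\nu=z\rho,\qquad\kappa=r/\rho\ge1.$$

**Legs.** A *leg* from $u$ to $y$ consists of a bond $\{u,u'\}$ and an animal $B\ni u',y$ that misses this bond. Its weight is $z^{1+|B|}$. When $y=u$ we also allow the empty leg, of weight $1$. Let $\tau(y-u)$ be the weight of all legs from $u$ to $y$. Then
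$$\tau\le\delta+2dz\,D*G_z.\tag{2.1}$$

**Short and long diagrams.** Let $w_n(x)$ be the number of $n$-step non-backtracking walks from $0$ to $x$. Put $t_0=\delta$, and $t_n=\kappa\nu^nw_n$ for $n\ge1$. With $m=12d$, define
$$T_p=\sum_{n_1+\dots+n_p<m}t_{n_1}*\dots*t_{n_p},\qquad R_p=\sum_{j=1}^pR_{p,j},$$
$$R_{p,j}=\sum_{\substack{n_1+\dots+n_j=m\\ n_j\ge1}}t_{n_1}*\dots*t_{n_j}*\tau^{*(p+1-j)}.$$
All these functions are even. We write $\bar h(x)=\sum_{\ell\in\Lambda}h(x+\ell)$, and $\|\cdot\|$ for the supremum norm.

Let $o_n$ count the closed $n$-step walks from $0$ that have a prescribed first step and no immediate reversal, also when read cyclically.

**Proposition 2.2 (Growth rate).** *We have $q\nu(1-\mu^2-\Delta)\le1$, where*
$$\Delta=\kappa^3\sum_{n<m}\binom{n+2}2\nu^no_{n+1}+\|R_3\|.$$

Now fix a frame and $e\in\mathcal E$, and let $E$ be the uniform distribution on $\mathcal E$. Define
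$$L=\sum_{n<m}\binom{n+3}3\kappa^{\min(n,4)}\nu^n\bar w_n(e),$$
$$M=\|\overline{E*\tau^{*4}}\|,\qquad P=\|\overline{E*\tau^{*5}}\|,\qquad Q=\overline{E*T_4*\tau}(0).$$
By symmetry, $L$ does not depend on $e$.

**Proposition 2.3 (Cuts are frequent).** *Let $0<\varepsilon<1$ and $c=2|\mathcal E|\mu\varepsilon$. Suppose that $cP<1$ and*
$$\sigma:=L+\|\bar R_4\|+\frac c{1-cP}\big(MQ+\|\bar R_4\|P\big)<1.$$
*Then $\chi_\varepsilon\le[\,|\mathcal E|\,z\varepsilon(1-\sigma)\,]^{-1}$.*

### 2.4 Part (c): The bootstrap

Define
$$\varepsilon(k)=\min\Big\{0.075,\ \max_{3\le i<j\le16}\ \max_\pm\big(1-|\cos\tfrac{k_i\pm k_j}2|\big)\Big\}.$$
The bootstrap functions are
$$f_1(z)=q\nu,\qquad f_2(z)=\sup_k4z\,\varepsilon(k)\hat G_z(k).$$

**Proposition 2.4 (Numerical bounds).** *Let $d\ge16$ and $0<z<z_c$. Suppose that $f_1(z)\le1.022$ and $f_2(z)\le3$. Then*

*(i) $\mu^2+\Delta\le0.0214$;*

*(ii) in the diagonal frame, $cP<1$ and $\sigma\le0.63$ for $\varepsilon\le0.075$;*

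*(iii) in the vertical frame, $cP<1$ and $\sigma\le0.905$ for $\varepsilon\le0.011$.*

Parts (a), (b) and (c) are proved in Sections 3, 4 and 5. Section 6 combines them.

## 3 Cuts and cancellation

Every path from $x$ to $y$ in $A$ crosses all cuts of $(A,x,y)$, so the cuts are linearly ordered.

**Lemma 3.1 (Splitting at a cut).** *Let $\{u,v\}$ be a cut of $(A,x,y)$, with components $A_1\ni x,u$ and $A_2\ni v,y$. The other cuts of $(A,x,y)$ are exactly the cuts of $(A_1,x,u)$ and of $(A_2,v,y)$.*

*Proof.* Deleting a bond of $A_1$ disconnects $x$ from $y$ in $A$ if and only if it disconnects $x$ from $u$ in $A_1$. The component of $x$ is then the same in both graphs, and it is automatically separated from $A_2$. Bonds of $A_2$ are treated in the same way. ∎

*Proof of Proposition 2.1.* A *block* is a pair $(B,x)$ with $0,x\in B$ and $N(B,0,x)=0$. Its *shadow* consists of the vertex set of $B$ and the point $x$, both taken modulo $\Lambda$. For a shadow $s$, let $Z_s(k)$ be the sum of $z^{|B|}e^{ik\cdot x}$ over the blocks with shadow $s$.

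By Lemma 3.1, a pair $(A,x)$ with $N$ cuts is the same thing as a chain of $N+1$ translated, pairwise separated blocks, joined by steps $b_1,\dots,b_N\in\mathcal E$. Whether the blocks of a chain are separated depends only on their shadows and on the classes of the $b_i$ modulo $\Lambda$. Hence
$$\hat G_z(k)=\sum_{N\ge0}\ \sum_{\substack{s_0,\dots,s_N\\ C_1,\dots,C_N}}\ \prod_{i=0}^NZ_{s_i}(k)\prod_{i=1}^N\Big(z\sum_{b\in C_i}e^{ik\cdot b}\Big),$$
where the inner sum runs over the shadows $s_i$ and classes $C_i\subset\mathcal E$ that give separated chains. The same formula at $k=0$, with an extra factor $(1-\varepsilon)^N$, equals $\chi_\varepsilon$.

(i) The classes are $\{e_1,e_2\}$ and $\{-e_1,-e_2\}$. Each sum over $b$ therefore has modulus $2|\cos\frac{k_1-k_2}2|\le2(1-\varepsilon)$. Since $|Z_s(k)|\le Z_s(0)$, the claim follows.

(ii) It suffices to show that $|Z_s(k)|\le(1-\varepsilon)Z_s(0)$. Let $\varphi(B,x)=(B',x+e_1)$, where $B'=B$ if $x+e_1\in B$, and otherwise $B'$ is $B$ with the bond $\{x,x+e_1\}$ added.

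The points $x$ and $x+e_1$ are congruent, so they would lie on the same side of any cut. A cut of $(B',0,x+e_1)$ would thus be a cut of $(B,0,x)$. Hence $\varphi(B,x)$ is a block with the same shadow. The map $\varphi$ is at most two-to-one, and $z^{|B'|}\ge z^{|B|+1}$.

For each block $(B,x)$, take mass $\frac13z^{|B|+1}$ from both $(B,x)$ and $\varphi(B,x)$. No block is charged more than its weight. The two masses have phases differing by $k_1$, so
$$|Z_s(k)|\le Z_s(0)-\tfrac z3\big(2-|1+e^{ik_1}|\big)Z_s(0)\le(1-\varepsilon)Z_s(0).\qquad∎$$

## 4 The diagrammatic bounds

### 4.1 Allocation of ribs

Let $\omega$ be a self-avoiding path in an animal $A$. Delete the bonds of $\omega$, and give each remaining component to the first vertex of $\omega$ that it contains. Any vertex of $\omega$ that receives no component is given the one-vertex animal. We call these animals the *ribs*.

The animal $A$ is the bond-disjoint union of $\omega$ and the ribs. If $\omega$ has at least one step, an end rib misses one prescribed bond at its base, and an interior rib misses two. Summing over the ribs independently therefore costs at most $r$ per end rib and $\rho$ per interior rib. In every decomposition below, the pieces determine the original object.

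**(R1) Branch points.** Let $\omega$ run from $a$ to $y$, and let $x\in A$. Choose a rib $A'$ containing $x$, with base $u$. Then $A$ is the bond-disjoint union of $A'$ and two legs, from $u$ to $a$ and from $u$ to $y$.

Now consider a leg from $u$ to $y$ whose animal $B$ contains $y'$. Apply the same decomposition to $B$, with a path from $y$ to $y'$ and with $u'$ in the role of $x$. The rib containing $u'$ forms a leg together with the bond $\{u,u'\}$. Such legs therefore have weight at most
$$\sum_v\tau(v-u)\tau(y-v)\tau(y'-v).\tag{4.1}$$

**(R2) Removing one rib.** The animals that contain $v$ and $u$ and miss a given bond at $v$ have weight at most $r\,\tau(u-v)$. Indeed, each consists of a rib at $v$ and a leg.

**(R3) Spines.** A *spine* of a non-empty leg is its first bond followed by a self-avoiding path in $B$ to its endpoint. A spine is a non-backtracking walk. The empty leg has a spine of length $0$. In (R1), the two parts of $\omega$ are spines of the two legs.

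The legs with a given spine of length $n\ge1$ have weight at most $z^n\rho^{n-1}r=\kappa\nu^n$. If we remove the first $l$ steps of a spine together with their ribs, what remains is again a leg. Hence $\tau\le\sum_{n<l}t_n+t_l*\tau$ for all $l\ge1$, and so
$$\tau^{*p}\le T_p+R_p,\qquad T_4*\tau\le T_5+R_{5,5}.\tag{4.2}$$
Likewise, consider the $p$-tuples of legs whose displacements add up to $x$ and which have spines of total length at least $m$. Their weight is at most $R_p(x)$: cut the leg in which the accumulated length first reaches $m$. By evenness, the displacements may be added with arbitrary fixed signs.

**(R4) One-point functions.** Splitting according to the presence of $\{0,e'\}$ gives $r\le\rho+z\rho r$. By inclusion–exclusion, $\rho_{e,e'}$ equals a constant plus the weight of the animals containing both bonds. The latter weight is at most $z^2r^2\rho$. Thus
$$\kappa(1-\nu)\le1,\qquad\rho_{e,e'}\ge(1-\mu^2)\rho.\tag{4.3}$$

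### 4.2 Proof of Proposition 2.2

Fix a unit vector $e$. Let $\chi'\in(0,\infty)$ be the weight of the pairs $(A,x)$ with $0,x\in A$ and $\{0,e\}\notin A$.

For $e'\ne e$, take an animal $B$ counted by $\rho_{e,e'}$, and a pair $(A,x)$ with $e',x\in A$ and $\{0,e'\}\notin A$. If $A$ and $B$ are vertex-disjoint, joining them by $\{0,e'\}$ gives a pair counted by $\chi'$. This pair determines $e'$, $B$ and $A$.

Otherwise, choose paths from $0$ in $B$ and from $e'$ in $A$ with a common endpoint and minimal total length $n$. With $\{0,e'\}$ they form a closed walk counted by $o_{n+1}$. There is no reversal next to $\{0,e'\}$, because both animals miss this bond. There is none at the common endpoint, by minimality.

Split $B$ into its rib at $0$ and a leg, and split $A$ by (R1). The rib at $0$ contributes at most $\rho$. The pair $(A',x)$ contributes at most $\chi'$, because $A'$ misses a prescribed bond at $u$. The spine lengths of the three legs can be chosen in $\binom{n+2}2$ ways, so by (R3) the legs contribute at most $\Delta$. With (4.3),
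$$\chi'\ge z\sum_{e'\ne e}(\rho_{e,e'}-\rho\Delta)\chi'\ge q\nu(1-\mu^2-\Delta)\chi'.\qquad∎$$

### 4.3 Proof of Proposition 2.3

Define
$$H(y)=\sum_x\sum_{A\ni0,x,y}z^{|A|}(1-\varepsilon)^{N(A,0,x)},$$
$$S=\overline{E*\tau^{*4}},\qquad\Psi=\overline{E*\tau*\tau*H},\qquad J(v)=\tau(v)\Psi(v).$$
These functions are even. Since $z<z_c$ and $H\le\chi\,\tau*\tau$ by (R1), $\Psi$ is bounded and $J$ is summable.

**Step 1: Cuts destroyed by legs.** Decompose $A\ni0,x,y$ by (R1), along any path from $0$ to $y$. Number the cuts of $(A',u,x)$ as $1,\dots,N'$, starting from $u$. Let $A_i$ be the component containing $x$ after cut $i$ is deleted. These components are nested.

Call $i$ *spoiled* if one of the two legs is not separated from $A_i$. The spoiled indices form an initial segment $1,\dots,j$, and all other cuts are cuts of $(A,0,x)$. Therefore
$$(1-\varepsilon)^{N(A,0,x)}\le(1-\varepsilon)^{N'-j}=(1-\varepsilon)^{N'}+\varepsilon\sum_{i\text{ spoiled}}(1-\varepsilon)^{N'-i}.\tag{4.4}$$

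We sum the last term, with the weights of the pieces, over $x$ and all decompositions with $y$ fixed. Write cut $i$ as the step from $v$ to $v+e$, and let $y'$ be a vertex of a leg that is congruent to a vertex of $A_i$. Since $u$ is separated from $A_i$, we have $y'\neq u$. The pieces contribute as follows.

- By Lemma 3.1, $N'-i=N(A_i,v+e,x)$. So $(A_i,x)$ contributes at most $\bar H(y'-v-e)$.
- By (R2), the cut and the rest of $A'$ contribute at most $\mu\,\tau(v-u)$.
- The leg containing $y'$ is bounded by (4.1), with a branch point that we call $v'$.

The sum over $e$, $v$ and $y'$ produces $|\mathcal E|\Psi(v'-u)$, and this multiplies the line $\tau(v'-u)$ from (4.1). Two further lines $\tau$ connect the pair $u,v'$ to the pair $0,y$. As there are two legs, the last term of (4.4) contributes at most
$$c\,(\tau*\tau*J)(y).\tag{4.5}$$

**Step 2: A closed inequality.** The first term on the right of (4.4) contributes at most $\chi_\varepsilon(\tau*\tau)(y)$. Thus $H\le\tau*\tau*(\chi_\varepsilon\delta+cJ)$, which gives
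$$\Psi\le\chi_\varepsilon S+c\,S*J.$$
Recall that $\|S\|=M$ and $\|S*\tau\|=P$. Taking the supremum, or multiplying by $\tau$ and summing, we obtain
$$\|\Psi\|\le\frac{\chi_\varepsilon M}{1-cP},\qquad\sum_vJ(v)\le\frac{\chi_\varepsilon P}{1-cP}.$$
By (4.2), $S\le\overline{E*T_4}+\|\bar R_4\|$. Hence
$$\sum_vS(v)J(v)\le\frac{\chi_\varepsilon}{1-cP}\big(MQ+\|\bar R_4\|P\big).\tag{4.6}$$

**Step 3: Gluing.** Use $1-(1-\varepsilon)^N=\varepsilon\sum_{i<N}(1-\varepsilon)^i$, and split the animal at cut $i+1$. By Lemma 3.1 and translation invariance,
$$\chi-\chi_\varepsilon=z\varepsilon\sum_{e\in\mathcal E}\ \sum_{\substack{(A,x):\ A\ni0,x\\ (B,x'):\ B\ni e,x'}}z^{|A|+|B|}(1-\varepsilon)^{N(A,0,x)}\,\mathbf 1_{\{A,B\text{ separated}\}}.\tag{4.7}$$
Without the indicator, the inner sum equals $\chi_\varepsilon\chi$.

Suppose that $A$ and $B$ are not separated. Choose paths from $0$ in $A$ and from $e$ in $B$ with congruent endpoints and minimal total length. Follow the second path, and then a translate of the first one backwards. By minimality, this is a non-backtracking walk from $e$ to $\Lambda$.

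Decompose both animals by (R1) along these paths, and apply (4.4) to $A$. In the first term of (4.4), the ribs containing $x$ and $x'$ give $\chi_\varepsilon\chi$. The spines of the four legs make up the walk just described, so by (R3) the legs give at most $L+\|\bar R_4\|$.

For the second term, use (4.5) for $A$ and $\chi\,\overline{\tau*\tau}(y-e)$ for $B$. Summing over $y$ and averaging over $e$ gives $c\chi\sum_vS(v)J(v)$. With (4.6), equation (4.7) now yields
$$\chi\ge z\varepsilon|\mathcal E|\,\chi_\varepsilon\chi\,(1-\sigma).\qquad∎$$

## 5 Numerical bounds

We assume the hypotheses of Proposition 2.4 and write $\lambda=1.022$. By (4.3),
$$\nu\le\lambda/q,\quad\kappa\le1.0341,\quad\mu\le0.0341,\quad2d\mu\le1.091,\quad\beta:=2d\kappa/q\le1.068.$$

In this section $\Lambda$ is the group of either frame, or $\{0\}$. Let $\langle\cdot\rangle$ denote the average over the corresponding torus $\{k_1=k_2\}$, $\{k_1=0\}$ or $[-\pi,\pi]^d$. Fourier inversion gives $\|\bar h\|\le\langle|\hat h|\rangle$.

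In all three cases $k_3,\dots,k_d$ are independent, uniform and independent of $(k_1,k_2)$. Moreover,
$$|\cos k_1+\cos k_2|\le2|\cos\tfrac{k_1+k_2}2|,\tag{5.1}$$
and the right side has the law of $2|\cos U|$ with $U$ uniform.

We use the following upper bounds on $F(s)=e^{-s}I_0(s)=\mathbb E\,e^{-s(1-\cos U)}$.

| $s$ | 1.5 | 2.5 | 3 | 4.5 | 5 | 9 | 12 | 24 |
|---|---|---|---|---|---|---|---|---|
| $F(s)\le$ | .36744 | .27005 | .24301 | .19420 | .18355 | .13496 | .11643 | .08187 |

### 5.1 Random walk integrals

The first lemma is a classical estimate for spherical functions on a regular tree.

**Lemma 5.1.** *For $n\ge1$, $|\hat w_n|\le2dq^{n-1}\max(|\hat D|,0.348)^n$. Hence $|\hat t_n|\le\beta\lambda^n\max(|\hat D|,0.348)^n$.*

*Proof.* Appending one step to a non-backtracking walk shows that $\hat w_n=2dq^{n-1}\phi_n(\hat D)$, where
$$\phi_0=1,\qquad\phi_1(t)=t,\qquad q\phi_{n+1}=2dt\,\phi_n-\phi_{n-1}.\tag{5.2}$$
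Put $\theta=\sqrt q/d\le0.348$. For $\theta\le t\le1$, induction gives $q^{-1/2}\le\phi_n/\phi_{n-1}\le t$, so $0<\phi_n(t)\le t^n$. For $t=\theta\cos\psi$, the recursion is solved by
$$q^{n/2}\phi_n(t)=\cos n\psi+\frac{q-1}{q+1}\cos\psi\,\frac{\sin n\psi}{\sin\psi}.$$
Thus $|\phi_n(t)|\le\phi_n(\theta)\le\theta^n$. Finally, $|\phi_n|$ is even. ∎

For independent uniform angles $U_j$, let
$$a_n=\mathbb E\,\big|\tfrac1d(2\cos U_2+\cos U_3+\dots+\cos U_d)\big|^n.$$
The function $y\mapsto\mathbb E|y+\sum_{j\ge3}\cos U_j|^n$ is even and convex, so (5.1) gives $\langle|\hat D|^n\rangle\le a_n$.

By Hölder's inequality, $a_n$ is log-convex in $n$. It is also non-increasing in $d$. Indeed, the expectation is a symmetric convex function of the coefficients, and $(2,1,\dots,1,0)/d$ majorizes $(2,1,\dots,1)/(d+1)$.

With $v=2d-4$, the numbers of closed simple random walks of lengths $2,4,6,8$ in $\mathbb Z^{d-2}$ are
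$$v,\quad3v^2-3v,\quad15v^3-45v^2+40v,\quad105v^4-630v^3+1435v^2-1155v.\tag{5.3}$$
Also $\mathbb E(4\cos U)^{2j}=4^j\binom{2j}j$. The binomial theorem at $d=16$ then gives
$$a_2\le\frac{36}{32^2},\quad a_4\le\frac{3708}{32^4},\quad a_6\le\frac{608880}{32^6},\quad a_8\le\frac{134171100}{32^8}.\tag{5.4}$$

**Lemma 5.2.** *For $8\le n\le m$, $\lambda^na_n\le60\,n^{-6}$.*

*Proof.* For $s>0$, the inequality $|t|^n\le2(n/es)^n\cosh st$ gives
$$a_n\le2(n/s)^ne^{s-n}F(2s/d)F(s/d)^{d-2}.\tag{5.5}$$
Take $d=16$ and $(n,s)=(16,24),(32,40),(64,72),(192,192)$. Together with (5.4), this gives the following bounds for all $d\ge16$.

| $n$ | 8 | 16 | 32 | 64 | 192 |
|---|---|---|---|---|---|
| $a_n\le$ | $1.221\cdot10^{-4}$ | $1.81\cdot10^{-6}$ | $9.6\cdot10^{-9}$ | $4.66\cdot10^{-11}$ | $1.38\cdot10^{-14}$ |

Between consecutive entries, log-convexity bounds $\lambda^na_n$ by the geometric interpolant $Ce^{-\gamma n}$. The function $n^6Ce^{-\gamma n}$ is largest at $n=6/\gamma$. The four maxima are below $58$, $49$, $25$ and $59.6$.

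For $d>16$, apply (5.5) with $n=s=12d$. The resulting bound on $\lambda^na_n$ is the one for $n=192$, $d=16$, multiplied by $(\lambda^{12}F(12))^{d-16}\le0.152^{d-16}$. So $n^6$ times the interpolant decreases on $[192,12d]$. ∎

### 5.2 Long diagrams

This is the only place where the hypothesis on $f_2$ is used.

**Lemma 5.3.** *For each of the three groups $\Lambda$,*
$$\|\bar R_3\|\le10^{-4},\qquad\|\bar R_4\|\le0.032,\qquad\|\bar R_5\|\le14,\qquad\|\bar R_{5,5}\|\le0.031.$$

*Proof.* Replace $\tau$ by the right side of (2.1). Its Fourier transform has modulus at most $1+1.5d/\varepsilon(k)\le1.505d/\varepsilon(k)$. Since $\max(|t|,0.348)\le e^{|t|-1}$, Lemma 5.1 gives
$$\|\bar R_{p,j}\|\le\beta^j\binom{m+j-2}{j-1}Y_{p+1-j},\tag{5.6}$$
where
$$Y_i=\lambda^m(1.505d)^i\big\langle2e^{-m}\cosh(m\hat D)\,\varepsilon(k)^{-i}\big\rangle.$$

Adding $\pi$ to each of $k_3,\dots,k_d$ does not change $\varepsilon(k)$. The average therefore factorizes, and (5.1) yields
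$$Y_i\le2\lambda^m(1.505d)^iF(24)F(12)^{d-16}\int\varepsilon(k)^{-i}\,d\mathsf m,$$
where $d\mathsf m=\prod_{j=3}^{16}e^{-12(1-\cos k_j)}\frac{dk_j}{2\pi}$.

We next bound the level sets of $\varepsilon(k)$. Let $\xi=1-\cos\vartheta\le0.075$, so that $0\le\vartheta<0.39$. If $\varepsilon(k)<\xi$, then every $k_i\pm k_j$ with $3\le i<j\le16$ is within $2\vartheta$ of $2\pi\mathbb Z$. Each of these fourteen coordinates is then within $2\vartheta$ of $\pi\mathbb Z$. As $6\vartheta<\pi$, they are all near $0$ or all near $\pi$. The second region is a translate of the first, and the density on it is smaller by a factor exceeding $200$.

In the first region $|k_i|+|k_j|<2\vartheta$ for $i\neq j$, so at most one coordinate has $|k_i|>\vartheta$. If there is one, replace $|k_i|$ by $2\vartheta-|k_i|$. This maps into $[-\vartheta,\vartheta]^{14}$, preserves volume and increases the density. It is injective, because the changed coordinate is still the largest. Therefore $\mathsf m(\varepsilon(k)<\xi)\le2.01\,\Gamma^{14}$, where
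$$\Gamma=\int_{-\vartheta}^\vartheta e^{-12(1-\cos t)}\frac{dt}{2\pi}=\frac{\sqrt{2\xi}}\pi\int_0^1\frac{e^{-12\xi y^2}\,dy}{\sqrt{1-\xi y^2/2}}\le\frac{\sqrt{2\xi}}\pi\,e^{-24\xi/7}.$$
For the last inequality, note that the $y$-integral is log-convex in $\xi$ and equals $1$ at $\xi=0$. At $\xi=0.075$ it is at most $\int_0^1e^{-0.88y^2}dy<0.771<e^{-1.8/7}$.

Integrating the level-set bound against $i\xi^{-i-1}d\xi$ gives, for $1\le i\le5$,
$$\int\varepsilon(k)^{-i}\,d\mathsf m\le F(12)^{14}\,0.075^{-i}+2.01\,(2/\pi^2)^7\,i\,(6-i)!\,48^{i-7}.$$
For $d=16$ we obtain
$$Y_1\le3.7\cdot10^{-10},\quad Y_2\le1.27\cdot10^{-7},\quad Y_3\le4.5\cdot10^{-5},\quad Y_4\le0.017,\quad Y_5\le8.4.$$
Inserting these values in (5.6), with $m=192$, proves the lemma for $d=16$. Raising $d$ by one multiplies each bound by at most $0.152\cdot(17/16)^5<1$. ∎

### 5.3 Short diagrams

In either frame, for $n=n_1+\dots+n_p<m$ and $p\le5$,
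$$\|\overline{E*t_{n_1}*\dots*t_{n_p}}\|\le\alpha_n,$$
with $\alpha_n$ as follows.

| $n$ | 0 | 1 | 2 | 3 | 4 | 5 | 6 | 7 | 8 |
|---|---|---|---|---|---|---|---|---|---|
| $\alpha_n$ | .5 | .0682 | .0419 | .0145 | .00502 | .00219 | .000957 | .000485 | .000246 |

For $n\ge9$ we take $\alpha_n=1.39\,(60n^{-6}+0.356^n)$.

Here $\alpha_0=\|\bar E\|$, and $\alpha_1\ge2\mu$ suffices because a class modulo $\Lambda$ contains at most two unit vectors. For $2\le n\le8$ we use $t_l\le(2d\mu)^lD^{*l}$ and $\alpha_n\ge1.091^na_n$, which follows from (5.4) and $a_n^2\le a_{n-1}a_{n+1}$. For $n\ge9$ we use Lemmas 5.1 and 5.2.

There are $\binom{n+p-1}{p-1}$ choices of $(n_1,\dots,n_p)$ with sum $n$. The resulting sums have the following upper bounds.

| | even $n\le8$ | odd $n\le8$ | all $n\ge9$ | odd $n\ge9$ |
|---|---|---|---|---|
| $\sum\binom{n+3}3\alpha_n$ | 1.216 | 0.744 | 0.202 | 0.122 |
| $\sum\binom{n+4}4\alpha_n$ | 1.803 | 1.285 | 0.907 | 0.519 |

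For the last two columns, expand the binomial coefficients and use
$$\sum_{n\ge9}n^{-s}\le\int_{8.5}^\infty y^{-s}dy,\qquad\sum_{n\ge9\text{ odd}}n^{-s}\le\frac12\int_8^\infty y^{-s}dy.$$
The terms containing $0.356^n$ are bounded by the geometric series with the same first two terms.

By (4.2) and Lemma 5.3, in both frames
$$P\le1.803+1.285+0.907+14\le18.$$

### 5.4 Proof of Proposition 2.4

**(i) The growth rate.** Only even lengths contribute, and $o_2=0$. The steps of a walk counted by $o_{2j}$ can be matched into opposite pairs, and no pair is cyclically adjacent. Given the matching, each pair other than the first has at most $q$ possible directions. Thus $o_{2j}\le\pi_jq^{j-1}$, where $\pi_j$ counts such matchings. By inclusion–exclusion, with $(-1)!!=1$,
$$\pi_j=\sum_{i=0}^j(-1)^i\frac{2j}{2j-i}\binom{2j-i}i(2j-2i-1)!!.$$
For $j=2,\dots,8$ the values are $1$, $4$, $31$, $293$, $3326$, $44189$, $673471$. The terms with $n\le15$ in the sum defining $\Delta$ are therefore at most
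$$\sum_{j=2}^8\binom{2j+1}2\pi_j\lambda^{2j-1}31^{-j}\le0.0171.$$
For the other terms use $o_l\le w_l(0)/2d$ and Lemmas 5.1 and 5.2. They are at most
$$\sum_{l\ge18\text{ even}}\binom{l+1}2(60\,l^{-6}+0.356^l)\le0.0011.$$
Hence $\mu^2+\Delta\le0.00117+1.106\cdot0.0182+10^{-4}\le0.0214$.

**(ii) The diagonal frame.** Every vector in $\Lambda$ has even coordinate sum. So only one parity of $n$ contributes to $\overline{E*T_p}(x)$ at a given $x$, and at $x=0$ it is the odd one. Thus
$$M\le1.216+0.202+0.032=1.45,\qquad Q\le1.285+0.519+0.031\le1.84.$$

For $L$, only odd $n$ contribute, and we compute the first four terms. Put $X=2d\hat D$. By (5.2),
$$\hat w_3=X^3-(2q+1)X,\qquad\hat w_5=X^5-(4q+1)X^3+(3q^2+2q)X,$$
$$\hat w_7=X^7-(6q+1)X^5+(10q^2+4q)X^3-(4q^3+3q^2)X.$$
Using (5.3) and $\bar w_n(e_1)=\langle\hat w_n\cos k_1\rangle$, we find the following values.

| $n$ | $\langle X^n\cos k_1\rangle$ | $\bar w_n(e_1)$ | term of $L$ at most |
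|---|---|---|---|
| 1 | $2$ | $2$ | 0.2728 |
| 3 | $6q+6$ | $2q+4$ | 0.0524 |
| 5 | $30q^2+30q-40$ | $12q^2+4q-46$ | 0.0291 |
| 7 | $210q^3-910q+1540$ | $82q^3-132q^2-676q+1580$ | 0.0142 |

The last column uses the bounds $12q^2+4q$ and $82q^3$ in the last two rows. With $\nu\le\lambda/q$, all four estimates are then largest at $q=31$.

For $n\ge9$, the $n$th term of $L$ is at most $\binom{n+3}3\alpha_n$, by Lemmas 5.1 and 5.2. These terms add at most $0.122$, so $L\le0.491$. Finally $c\le0.0205$ and $cP\le0.369$, which gives
$$\sigma\le0.491+0.032+\frac{0.0205}{0.631}\,(1.45\cdot1.84+0.032\cdot18)\le0.63.$$

**(iii) The vertical frame.** Without parity, the same tables give $M\le2.2$ and $Q\le4.1$. By symmetry among the directions $2,\dots,d$,
$$\tfrac{d-1}d\,\overline{D^{*n}}(e_2)\le\overline{D^{*(n+1)}}(0)\le a_{n+1}.$$
Since $d/(d-1)\le1.091$, the $n$th term of $L$ is at most $\binom{n+3}3\alpha_{n+1}$ for $1\le n\le7$. These terms sum to at most $0.614$. The term $n=0$ vanishes, and for $n\ge8$ we use $\binom{n+3}3\alpha_n$. Thus $L\le0.614+0.041+0.202=0.857$. Since $c\le0.0016$ and $cP\le0.03$,
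$$\sigma\le0.857+0.032+\frac{0.0016}{0.97}\,(2.2\cdot4.1+0.032\cdot18)\le0.905.\qquad∎$$

## 6 Proof of the main result

The functions $f_1$ and $f_2$ are continuous on $[0,z_c)$ and vanish at $0$. Suppose that $f_1(z)\le1.022$ and $f_2(z)\le3$ at some $z\in(0,z_c)$. Propositions 2.2 and 2.4(i) give
$$f_1(z)\le1/0.9786<1.022.$$

By lattice symmetry, Proposition 2.1(i) holds with $k_1-k_2$ replaced by any $k_i\pm k_j$, $i\neq j$. So $\hat G_z(k)\le\chi_{\varepsilon(k)}$ in the diagonal frame. Propositions 2.3 and 2.4(ii) then give
$$f_2(z)\le1/0.37<3.$$
By continuity, the hypotheses of Proposition 2.4 hold on all of $(0,z_c)$.

Now let $k\ne0$. By symmetry we may assume that $|k_1|=\max_j|k_j|$. Then
$$1-|\cos\tfrac{k_1}2|\ge\tfrac14(1-\cos k_1)\ge\tfrac14[1-\hat D(k)].$$
Thus Proposition 2.1(ii) applies with $\varepsilon=\frac z6[1-\hat D(k)]$, and $\varepsilon\le z/3\le\nu/3\le0.011$. By Propositions 2.3 and 2.4(iii),
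$$\hat G_z(k)\le\frac{11}{2z\varepsilon}=\frac{33}{z^2[1-\hat D(k)]}\qquad(0<z<z_c).$$

Let $z\uparrow z_c$ and use the monotonicity in (1.1). This proves the second bound of Theorem 1.1 for all $z\le z_c$. The bound is integrable in $k$, so the series (1.1) at $z_c$ converges in $L^1$ and is indeed the Fourier transform of $G_{z_c}$.

Finally, $0\le\hat G_z(k)\le\chi(z)$, and therefore
$$\hat G_z(k)\big(\chi(z)^{-1}+z[1-\hat D(k)]\big)\le1+33/z_c.$$
This is the first bound, and Theorem 1.1 is proved. ∎

## References

[1] M. Aizenman and C. M. Newman. Tree graph inequalities and critical behavior in percolation models. *J. Stat. Phys.* **36** (1984).

[2] A. Blanc-Renaudie. Markovian renormalisation for percolation in high-dimension: Semi-decidability of mean field behavior. arXiv:2609.20764.

[3] E. Bolthausen, R. van der Hofstad and G. Kozma. Lace expansion for dummies. arXiv:1512.01481.

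[4] A. Bovier, J. Fröhlich and U. Glaus. Branched polymers and dimensional reduction. In *Les Houches 1984*, North-Holland (1986).

[5] H. Duminil-Copin, A. Glazman, A. Hammond and I. Manolescu. On the probability that self-avoiding walk ends at a given point. arXiv:1305.1257.

[6] H. Duminil-Copin, A. Markar, R. Panis and G. Slade. A random walk approach to high-dimensional critical phenomena. arXiv:2605.21438.

[7] R. Fitzner and R. van der Hofstad. NoBLE for lattice trees and lattice animals. arXiv:1905.02785.

[8] R. Fitzner and R. van der Hofstad. Generalized approach to the non-backtracking lace expansion. *Probab. Theory Related Fields* **169** (2017).

[9] T. Hara and G. Slade. On the upper critical dimension of lattice trees and lattice animals. *J. Stat. Phys.* **59** (1990).

[10] T. Hara and G. Slade. The lace expansion for self-avoiding walk in five or more dimensions. *Rev. Math. Phys.* **4** (1992).

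[11] T. Hara and H. Tasaki. Critical behavior in a system of branched polymers. *Prog. Theor. Phys. Suppl.* **92** (1987).

[12] N. Madras and A. D. Sokal. The pivot algorithm: A highly efficient Monte Carlo method for the self-avoiding walk. *J. Stat. Phys.* **50** (1988).

[13] G. Slade. The diffusion of self-avoiding random walk in high dimensions. *Commun. Math. Phys.* **110** (1987).

[14] G. Slade. A simple convergence proof for the lace expansion. *Ann. Inst. H. Poincaré Probab. Statist.* **58** (2022).
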